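\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{parskip}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\p}{\partial}
\newcommand{\CAT}{\operatorname{CAT}}
\DeclareMathOperator{\isom}{Isom}
\DeclareMathOperator{\cd}{cd}

\title{Virtual specialness of groups with a common model geometry}
\author{Claude}
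\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{free hierarchy} reduces a hyperbolic group to the trivial group by passing to finite-index subgroups and splitting over quasi-convex virtually free subgroups. Small cancellation $C'(1/6)$ groups, hyperbolic groups acting geometrically on $\CAT(0)$ square complexes, and hyperbolic free-by-cyclic groups all have one. We prove that if two groups act properly and cocompactly by isometries on the same proper geodesic metric space and one has a free hierarchy, then so does the other, which is therefore virtually special. Consequently, a group that has a common model geometry with a hyperbolic free-by-cyclic group is virtually free-by-cyclic.
\end{abstract}

\maketitle

\section{Introduction}

Two groups have a \emph{common model geometry} if both act properly and cocompactly by isometries on one proper geodesic metric space. A basic problem is to decide which algebraic properties must then pass from one group to the other. Stark--Woodhouse \cite{SW19} solved this problem for fundamental groups of simple surface amalgams. They replace the given space by a $\CAT(0)$ square complex on which both groups act, and they conclude that the groups are commensurable.

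In general very little passes. A product of two free groups is special in the sense of Haglund--Wise \cite{HW08}, but it can have a common model geometry with a simple group \cite{BM00}. It is natural to ask whether this can happen in negative curvature: \emph{if a group has a common model geometry with a virtually special hyperbolic group, is it virtually special?} Haglund's conjecture on common finite covers \cite{Hag06}, highlighted in \cite{SW19}, presupposes that both groups are special. When the model geometry is $\Hy^3$, a positive answer is the combined work of Kahn--Markovi\'c, Bergeron--Wise and Agol \cite{KM12,BW12,Ago13}. Other positive answers come from showing that the isometry group of the space is compact-by-discrete, or that it preserves a tree or a building; see \cite{Hag06,ShW22,MSSW}. We know of no such description of the model geometries of a general small cancellation group or free-by-cyclic group.

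In this paper we answer the question for a large class of two-dimensional groups, without any information about the isometry group. Let $\cF$ be the class of hyperbolic groups that can be built from the trivial group by repeatedly passing to finite-index overgroups and forming finite graphs of groups with quasi-convex virtually free edge groups (Definition~\ref{def:F}). These groups are virtually special by work of Wise \cite{Wis21}. We write $G' \prec G$ if there is an invariant random quasi-isometric embedding of $G'$ into $G$ (Definition~\ref{def:random}). Our main result is the following.

\begin{thm}\label{thm:main}
Let $G'$ be a finitely generated group. The following are equivalent.
\begin{enumerate}
\item The group $G'$ has a common model geometry with a group in $\cF$.
\item There is a group $G \in \cF$ with $G' \prec G$.
\item The group $G'$ belongs to $\cF$.
\end{enumerate}
\end{thm}

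The standard cubulations of two-dimensional hyperbolic groups have virtually free wall stabilizers. This gives the next result.

\begin{corollary}\label{cor:examples}
Let $G$ be one of the following:
\begin{enumerate}
\item a hyperbolic group acting properly and cocompactly on a $\CAT(0)$ square complex;
\item a finitely presented $C'(1/6)$ group;
\item a hyperbolic virtually free-by-cyclic group.
\end{enumerate}
Then every group that has a common model geometry with $G$ is virtually special. In particular, it is linear over $\Z$, residually finite and virtually torsion-free, and its quasi-convex subgroups are separable.
\end{corollary}

Here the free kernel of a free-by-cyclic group may have infinite rank. So Case~(3) includes the one-relator groups with torsion \cite{KL24} and, by the preprint \cite{OAIa}, all hyperbolic one-relator groups. By the preprint \cite{OAIb}, residual finiteness does not follow from hyperbolicity alone.

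The class of all free-by-cyclic groups is not quasi-isometrically rigid \cite{FbC26}. For hyperbolic groups and common model geometries we obtain rigidity of the class.

\begin{corollary}\label{cor:fbc}
Suppose $G'$ has a common model geometry with a hyperbolic group $F \rtimes \Z$, where $F$ is free. Then $G'$ has a finite-index subgroup $F' \rtimes \Z$ with $F'$ free. If $F$ is finitely generated, then $F'$ can be chosen finitely generated.
\end{corollary}

\subsection{Method of Proof}

The substance of Theorem~\ref{thm:main} is that Condition~(2) implies Condition~(3). Unlike \cite{SW19}, we do not look for a cube complex on which both groups act. We build new walls for $G'$ that agree only locally with walls of $G$.

Suppose $G' \prec G$ and $G$ splits over a quasi-convex free group. Pulling back the splitting gives an invariant measure on tree-like walls in the Cayley graph of $G'$. These walls may have trivial stabilizers. However, the frequencies of their local patterns solve a finite system of gluing equations. An integer solution produces walls with cocompact stabilizers and the same local patterns. This closing argument for trees is due to Bowen \cite{Bow09}, who used it to perturb free groups into lattices. Invariant measures are also used to solve gluing equations by Agol \cite{Ago13} and, for Leighton's theorem, by Woodhouse \cite{Woo21}.

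The new walls need not separate the same pairs of boundary points as the old ones, since a geodesic may follow a wall for a long time before crossing it. The key point is Proposition~\ref{prop:periodic}: finitely many orbits of new walls cut every \emph{connected} subset of the boundary that is cut by an old wall. It follows that the one-ended factors of the vertex stabilizers of the dual cube complex randomly embed into vertex groups of $G$. We then induct on the hierarchy of $G$, using the theorem of Groves--Manning \cite{GM23} on improper cubulations. These factors need not share a model geometry with a subgroup of $G$, which is the reason for introducing Condition~(2).

\subsection{Generalizations}

One would like to replace Condition~(1) by quasi-isometry. We do not prove this. We do reduce it to a case of the problem with which \cite{SW19} opens, namely when quasi-isometric groups have a common model geometry. Call a hyperbolic group \emph{rigid} if it is one-ended and its boundary has no local cut points.

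\begin{thm}\label{thm:qi}
Suppose that every rigid group in $\cF$ has a common model geometry with each finitely generated group quasi-isometric to it. Then $\cF$ is closed under quasi-isometry, and Corollaries~\ref{cor:examples} and~\ref{cor:fbc} hold with quasi-isometry in place of a common model geometry.
\end{thm}

The hypothesis is closely related to a question of Margolis--Shepherd--Stark--Woodhouse \cite{MSSW} on uniformity of quasi-isometries.

One would also like to allow arbitrary quasi-convex edge groups. For every $n$ there is a virtually special uniform lattice in $\isom(\Hy^n)$ \cite{BHW11}. So the implication from (1) to (3) in that generality would make every closed hyperbolic manifold group virtually special. To our knowledge this is open in dimensions $n \geq 4$.

\section{Preliminaries}

\subsection{Metric notions}

Finitely generated groups carry word metrics. We write $B(x,r)$ for a closed ball and $N_r(A)$ for a closed neighborhood. For $K \geq 1$, a \emph{$K$-embedding} is a map $f$ satisfying
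\[ \tfrac1K\, d(x,y) - K \leq d(f(x),f(y)) \leq K\, d(x,y) + K. \]
We freely use the standard theory of hyperbolic groups \cite{Gro87,CDP90,BH99}. In particular, the intersection of two quasi-convex subgroups is quasi-convex, and the boundary of a one-ended hyperbolic group is connected. In a finite graph of groups decomposition of a hyperbolic group, the vertex groups are quasi-convex whenever the edge groups are \cite[Proposition~1.2]{Bow98}.

\begin{notation}
Let $X$ be the Cayley graph of a hyperbolic group. The Gromov product $(a \cdot b)_x$ is extended to $X \cup \p X$ as the supremum of $\liminf (a_i \cdot b_j)_x$ over sequences converging to $a$ and $b$. Fix $\delta$ so that, for $a,b,c \in X \cup \p X$,
\begin{equation}\label{eq:hyp}
(a \cdot c)_x \geq \min\{(a\cdot b)_x, (b \cdot c)_x\} - \delta .
\end{equation}
Moving the basepoint from $x$ to $y$ changes a product by at most $d(x,y)$. For $x,y \in X$ we also have
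\begin{equation}\label{eq:swap}
(a \cdot y)_x \geq d(x,y) - (a \cdot x)_y .
\end{equation}
\end{notation}

The next lemma is the local-to-global principle for quasi-geodesics.

\begin{lemma}\cite[Chapter~3]{CDP90}\label{lem:ltg}
For each $K$ there are $R_0 \geq 1$ and $K' \geq K$ with the following property. If a map from the vertices of a tree to $X$ is a $K$-embedding on every segment of length at most $R_0$, then it is a $K'$-embedding.
\end{lemma}

\begin{defn}\label{def:cut}
A \emph{cut} in $X$ is the set $\omega$ of edges joining $A^+$ to $A^-$, for some partition $VX = A^+ \sqcup A^-$. The two \emph{sides} $A^\pm$ are determined by $\omega$, and one of them is empty if $\omega$ is. A set of edges is a cut exactly when every closed edge path traverses it an even number of times. Since the group is finitely presented, there is a constant $\rho$ such that it suffices to check closed paths of length at most $\rho$.

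Suppose $z \in \p X$ is not a limit of edges of $\omega$. Geodesics between vertices close to $z$ stay close to $z$, so they miss $\omega$. Hence all vertices close to $z$ lie on one side, which we call the \emph{side of $z$}. It is locally constant in $z$.
\end{defn}

\subsection{Hierarchies and cube complexes}

Finite groups count as virtually free, and \emph{special} means compact special.

\begin{defn}\label{def:F}
The class $\cF$ of groups with a \emph{free hierarchy} is the smallest class of hyperbolic groups with the following properties.
\begin{enumerate}
\item[(F1)] It contains the trivial group.
\item[(F2)] It contains $G$ if it contains a finite-index subgroup of $G$.
\item[(F3)] It contains a hyperbolic group $G$ if $G$ is the fundamental group of a finite graph of groups whose vertex groups are in the class and whose edge groups are virtually free and quasi-convex in $G$.
\end{enumerate}
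\end{defn}

\begin{thm}\cite[Theorem~13.3]{Wis21}, \cite{HW08}\label{thm:wise}
A hyperbolic group with a quasi-convex virtual hierarchy is virtually special. In particular, every group in $\cF$ is virtually special. A virtually special hyperbolic group is linear over $\Z$, and its quasi-convex subgroups are separable.
\end{thm}

\begin{thm}\cite{Sag95,Sag97,GMRS98}, \cite[Section~7]{HrW14}\label{thm:sageev}
Let $\cW$ be an invariant set of non-empty cuts in the Cayley graph of a hyperbolic group $G$, consisting of finitely many orbits. Suppose the stabilizer of each cut is quasi-convex and acts on the cut with finitely many orbits. Then $G$ acts cocompactly on a $\CAT(0)$ cube complex whose hyperplanes are in equivariant bijection with $\cW$. There is an equivariant map $x \mapsto \hat x$ from $G$ to its vertices such that the combinatorial distance from $\hat x$ to $\hat y$ is the number of cuts in $\cW$ separating $x$ from $y$.
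\end{thm}

\begin{thm}\cite[Theorems~A and~D]{GM23}\label{thm:gm}
Let a hyperbolic group $G$ act cocompactly on a $\CAT(0)$ cube complex with quasi-convex hyperplane stabilizers. Then all cell stabilizers are quasi-convex. If they are also virtually special, then $G$ is virtually special.
\end{thm}

These results give a criterion for membership in $\cF$.

\begin{prop}\label{prop:criterion}
Let a hyperbolic group $G$ act cocompactly on a $\CAT(0)$ cube complex $\cX$ with quasi-convex virtually free hyperplane stabilizers. If every quasi-convex subgroup that fixes a vertex is in $\cF$, then $G \in \cF$.
\end{prop}

\begin{proof}
A cell stabilizer is quasi-convex and has a finite-index subgroup fixing a vertex, so it is in $\cF$. By Theorems~\ref{thm:wise} and~\ref{thm:gm}, the group $G$ is virtually special and its hyperplane stabilizers are separable.

Let $J$ be a hyperplane with stabilizer $H$. There are finitely many orbits of ordered pairs of crossing hyperplanes. Hence the set of $g$ such that $gJ$ crosses $J$ is a finite union of double cosets $Hg_jH$, with $g_j \notin H$. Choose a finite-index subgroup containing $H$ and none of the $g_j$. It misses all these double cosets. Do this for one hyperplane in each orbit, and let $G_0$ be a finite-index normal subgroup contained in all the chosen subgroups. Each $G_0$-orbit of hyperplanes then consists of disjoint hyperplanes and has a dual tree. Call these trees $T_1,\dots,T_n$. The combinatorial distance between vertices of $\cX$ is the sum of the distances between their images in the $T_i$.

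We prove by downward induction on $j$ that a quasi-convex subgroup $Q \leq G_0$ with a fixed point in each of $T_1,\dots,T_j$ belongs to $\cF$. If $j=n$, then $Q$ has a bounded orbit in $\cX$. So it fixes a point, a finite-index subgroup fixes a vertex, and $Q \in \cF$. Let $j<n$. The finitely generated group $Q$ acts cocompactly and without inversions on a subtree of the barycentric subdivision of $T_{j+1}$. Each edge group has index at most two in the intersection of $Q$ with a hyperplane stabilizer, so it is quasi-convex and virtually free. The vertex groups are therefore quasi-convex, and they lie in $\cF$ by induction. Thus $Q \in \cF$. The case $j=0$ gives $G_0 \in \cF$, and so $G \in \cF$.
\end{proof}

\subsection{Random embeddings}

The following notion is a quasi-isometric version of Monod's randembeddings \cite{Mon06}, and a one-sided version of Shalom's uniform measure equivalence \cite{Sha04}.

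\begin{defn}\label{def:random}
Let $\cQ_K(G',G)$ be the space of $K$-embeddings $G' \to G$, with the topology of pointwise convergence. The group $G \times G'$ acts on it by $((g,h)f)(x) = g f(h^{-1}x)$. A \emph{random embedding} of $G'$ into $G$ is a non-zero invariant Borel measure $m$ on some $\cQ_K(G',G)$ with $m\{f \mid f(1)=1\} < \infty$. We write $G' \prec G$ if one exists.
\end{defn}

If $G$ is hyperbolic and $G' \prec G$, then $G'$ is hyperbolic, since it quasi-isometrically embeds in~$G$.

\begin{lemma}\label{lem:haar}
Let $G$ act properly and cocompactly by isometries on a proper geodesic metric space $Y$. Let a finitely generated group $G'$ act by isometries on $Y$ so that an orbit map is a quasi-isometric embedding. Then $G' \prec G$.
\end{lemma}

\begin{proof}
A bar denotes the image in the locally compact group $I=\isom(Y)$. The map $G \to \bar G$ has finite kernel and $\bar G$ is a uniform lattice in $I$, so Haar measure on $I$ is bi-invariant. Choose a relatively compact Borel set $\Delta$ with $I = \bigsqcup_{\bar g \in \bar G} \bar g \Delta$. For $\alpha \in I$, define $f_\alpha : G' \to \bar G$ by $\alpha \bar x \in f_\alpha(x)\Delta$. Then
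\[ f_{\bar g \alpha \bar h^{-1}}(x) = \bar g f_\alpha(h^{-1}x). \]
For a basepoint $y_0 \in Y$, the distance from $f_\alpha(x)y_0$ to $\alpha \bar x y_0$ is bounded independently of $\alpha$ and $x$. So the maps $f_\alpha$ are quasi-isometric embeddings with uniform constants.

Distribute $\alpha$ according to Haar measure, and lift the values of $f_\alpha$ to $G$ independently and uniformly at random. This defines an invariant measure on some $\cQ_K(G',G)$. The measure of $\{f(1)=1\}$ is positive and at most the Haar measure of $\Delta$.
\end{proof}

\begin{lemma}\label{lem:localize}
Let $m$ be a random embedding of $G'$ into a hyperbolic group $G$, and let $L \leq G'$ and $V \leq G$ be quasi-convex. If $\{f \mid f(L) \subseteq N_D(V)\}$ has positive measure for some $D$, then $L \prec V$.
\end{lemma}

\begin{proof}
This set is invariant under $V \times L$. Write $N_D(V)$ as a disjoint union of cosets $Vb$ with $d(1,b) \leq D$, and define $r: N_D(V) \to V$ by $r(vb)=v$. Restrict $m$ to the given set and push it forward by the equivariant map $f \mapsto r \circ f|_L$. The resulting maps $L \to V$ are quasi-isometric embeddings with uniform constants. If $r(f(1))=1$ then $f(1) \in B(1,D)$, and this event has finite measure.
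\end{proof}

\section{Construction of periodic cuts}\label{sec:cuts}

In this section $G'$ is a hyperbolic group with Cayley graph $X$. Let $S$ be a finite, possibly empty, set consisting of a free basis and its inverses. An \emph{$S$-tree} is a non-empty tree whose oriented edges are labeled by $S$ so that opposite orientations have inverse labels and distinct edges leaving a vertex have distinct labels. We identify a tree with its vertex set. Fix $K \geq 1$, and let $R_0$ and $K'$ be given by Lemma~\ref{lem:ltg}.

\subsection{Tree cuts and their patterns}

\begin{defn}
A \emph{$K$-tree cut} is a triple $W=(\tau,\iota,\omega)$, where $\tau$ is an $S$-tree, $\iota: \tau \to G'$ is a $K$-embedding, and $\omega$ is a cut in $X$ each of whose edges lies in $B(\iota(v),K)$ for some $v \in \tau$. Let $\Lambda W \subseteq \p X$ be the limit set of $\iota(\tau)$. We say $W$ \emph{separates} two points of $\p X$ if they lie outside $\Lambda W$ and on different sides of $\omega$. The group $G'$ acts on tree cuts by $hW = (\tau, h\iota, h\omega)$. A tree cut is \emph{periodic} if some quasi-convex free subgroup of $G'$ preserves $\omega$ and acts on it with finitely many orbits.
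\end{defn}

\begin{defn}
A \emph{decorated tree} is an $S$-tree with the following data. Each oriented edge $(v,w)$ carries an element $c(v,w) \in B(1,2K) \cap G'$, with $c(w,v)=c(v,w)^{-1}$. Each vertex $v$ carries a set $\omega_v$ of edges of $B(1,K)$. The \emph{$R$-pattern} at $v$ is the isomorphism class of the decorated ball $B(v,R)$, rooted at $v$. For each integer $R$ there are finitely many $R$-patterns.

A $K$-tree cut $(\tau,\iota,\omega)$ decorates $\tau$: put $c(v,w)=\iota(v)^{-1}\iota(w)$, and let $\omega_v$ be the set of edges of $\iota(v)^{-1}\omega$ lying in $B(1,K)$. This decoration is unchanged by translating the tree cut, and
\begin{equation}\label{eq:union}
\omega = \bigcup_{v \in \tau} \iota(v)\,\omega_v .
\end{equation}
An $R$-pattern is \emph{admissible} if it occurs in some $K$-tree cut.

Conversely, a decorated tree $\tau'$ determines a map $\iota':\tau' \to G'$, up to left translation, by the rule $\iota'(w)=\iota'(v)c(v,w)$. Formula~\eqref{eq:union} then defines a set of edges $\omega'$. We call $W'=(\tau',\iota',\omega')$ a \emph{development} of $\tau'$.
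\end{defn}

\begin{lemma}\label{lem:assemble}
Let $r \geq K+\rho$ and $R \geq \max\{R_0,\, K'(r+K+K')\}$. Let $W'=(\tau',\iota',\omega')$ be a development of a decorated tree whose $R$-patterns are all admissible.
\begin{enumerate}
\item Let $(\tau,\iota,\omega)$ be a $K$-tree cut. Suppose $v \in \tau$ and $v' \in \tau'$ have the same $R$-pattern and $\iota(v)=\iota'(v')=x$. Then $\omega$ and $\omega'$ contain the same edges of $B(x,r)$.
\item The triple $W'$ is a $K'$-tree cut.
\end{enumerate}
\end{lemma}

\begin{proof}
By admissibility and Lemma~\ref{lem:ltg}, the map $\iota'$ is a $K'$-embedding.

For (1), consider formula~\eqref{eq:union} in either tree. A vertex can contribute an edge of $B(x,r)$ only if its image is within $r+K$ of $x$. Such a vertex is within $K'(r+K+K') \leq R$ of $v$ or $v'$, respectively. On the two $R$-balls, the maps $\iota$ and $\iota'$ agree and so do the decorations.

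For (2), it remains to show that $\omega'$ is a cut. A closed path of length at most $\rho$ that meets $\omega'$ lies in $B(\iota'(v'),r)$ for some $v'$. By admissibility and (1), the set $\omega'$ agrees with a cut on that ball. So the path traverses $\omega'$ an even number of times.
\end{proof}

\subsection{The gluing equations}

\begin{defn}
Let $P$ be an $R$-pattern, $R \geq 1$, in which an edge $(v,w)$ labeled $s$ leaves the root $v$. The \emph{$s$-face} of $P$ is the decorated tree $B(v,R) \cap B(w,R)$ with the oriented edge $(v,w)$ marked, up to isomorphism. For a face $\Phi$, let $\bar\Phi$ be obtained by reversing the marked edge. A set $\cP$ of admissible $R$-patterns is \emph{balanced} if there are positive real weights $\mu(P)$, $P \in \cP$, such that for every face $\Phi$,
\begin{equation}\label{eq:gluing}
\sum_{P \in \cP \text{ has face } \Phi} \mu(P) \;=\; \sum_{P \in \cP \text{ has face } \bar\Phi} \mu(P).
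\end{equation}
\end{defn}

The next lemma is Bowen's closing argument \cite{Bow09} in our setting.

\begin{lemma}\label{lem:closing}
Let $R$ be as in Lemma~\ref{lem:assemble} and let $\cP$ be a balanced set of $R$-patterns. There are finitely many decorated trees whose $R$-patterns, taken together, are exactly the elements of $\cP$, and whose developments are periodic $K'$-tree cuts.
\end{lemma}

\begin{proof}
The system \eqref{eq:gluing} is finite, homogeneous and has integer coefficients. So we may take the weights to be positive integers. Build a finite graph with $\mu(P)$ vertices of type $P$, each decorated like the root of $P$. For each basis element $s$ and each face $\Phi$ with marked edge labeled $s$, choose a bijection from the vertices whose type has face $\Phi$ to those whose type has face $\bar\Phi$. Join each vertex to its image by an edge labeled and decorated like the marked edge of $\Phi$. The universal covers of the components are decorated trees.

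We claim that for $j \leq R$, the $j$-ball about a vertex $v$ of type $P$ is the $j$-ball in $P$. This is clear for $j=0$. For $j \geq 1$, the edges leaving $v$ are those of $P$ by construction. Let $(v,w)$ be one of them. By induction, the part of $B(w,j-1)$ on the far side of this edge is given by the type of $w$. That part lies in the face which the type of $w$ shares with $P$, so it is also given by $P$. This proves the claim. By Lemma~\ref{lem:assemble}, the developments are $K'$-tree cuts.

Let $(\tau',\iota',\omega')$ be such a development. The deck group $F$ is free, and it acts freely and cocompactly on $\tau'$ preserving the decoration. So there is a homomorphism $\theta: F \to G'$ with $\iota'(av)=\theta(a)\iota'(v)$. As $\iota'$ is a quasi-isometric embedding, $\theta$ has finite, hence trivial, kernel and quasi-convex image. By \eqref{eq:union}, the group $\theta(F)$ acts on $\omega'$ with finitely many orbits.
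\end{proof}

\subsection{Separating connected sets}

For a tree cut $W=(\tau,\iota,\omega)$, a vertex $v \in \tau$ and a point $z \in \p X$, let
\[ h_v(z) = \sup_{w \in \tau}\, (z \cdot \iota(w))_{\iota(v)} . \]
This measures how long a ray from $\iota(v)$ to $z$ follows the tree. It is finite exactly when $z \notin \Lambda W$. The next lemma says that a connected set which crosses a tree cut does so transversely somewhere.

\begin{lemma}\label{lem:transverse}
There is a constant $\ell$, depending only on $K$ and $X$, with the following property. Suppose a $K$-tree cut $W$ separates two points of a connected set $Z \subseteq \p X$. Then there are points $z,z' \in Z$ separated by $W$ and a vertex $v$ with $h_v(z) \leq \ell$ and $h_v(z') \leq \ell$.
\end{lemma}

\begin{proof}
The constants $c_0,c_1,c_2$ below depend only on $K$ and $X$. Extend $\iota$ to a homeomorphism $\p\tau \to \Lambda W$. We define a projection $\pi: \p X \to \tau \cup \p \tau$. On $\Lambda W$, let $\pi=\iota^{-1}$. For $z \notin \Lambda W$, choose vertices $x_n \to z$ and nearest points $y_n \in \iota(\tau)$ to $x_n$. Since $\iota(\tau)$ is uniformly quasi-convex, $(x_n \cdot y)_{y_n}$ is uniformly bounded for $y \in \iota(\tau)$. The sequence $y_n$ is bounded, since otherwise a subsequence converges to $z$ by \eqref{eq:swap}. Passing to a constant subsequence, we find a vertex $\pi(z)$ with $h_{\pi(z)}(z) \leq c_0$.

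Suppose a vertex $v$ separates $\pi(z)$ from $\pi(z')$ in $\tau \cup \p\tau$, and put $x=\iota(v)$. By stability of quasi-geodesics, $(\iota\pi(z) \cdot \iota\pi(z'))_x \leq c_1$. The product $(z \cdot \iota\pi(z))_x$ is infinite if $z \in \Lambda W$. Otherwise it is at least $d(x,\iota\pi(z))-c_0$, by \eqref{eq:swap}. So there is $c_2$ such that this product exceeds $c_1+2\delta$ whenever $d(v,\pi(z))>c_2$. Applying \eqref{eq:hyp} twice gives
\begin{equation}\label{eq:apart}
(z \cdot z')_{\iota(v)} \leq c_1+2\delta \quad \text{if $v$ separates $\pi(z)$ from $\pi(z')$ and is more than $c_2$ from both.}
\end{equation}

Let $z_-,z_+ \in Z$ be separated by $W$. We claim that every vertex $v$ of the segment $[\pi(z_-),\pi(z_+)]$ is within $c_2$ of $\pi(z)$ for some $z \in Z \setminus \Lambda W$. If not, then for every $z \in Z$ the point $\pi(z)$ is more than $c_2$ from $v$, and so determines an edge leaving $v$. By \eqref{eq:apart}, this edge is a locally constant function of $z \in Z$. It takes different values at $z_-$ and $z_+$, which contradicts the connectedness of $Z$.

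Choose such a point of $Z$ for each vertex of the segment. List these points in order, preceded by $z_-$ and followed by $z_+$. Two consecutive points $z,z'$ of the list lie on different sides of $\omega$, and $d(\pi(z),\pi(z')) \leq 2c_2+1$. Take $v=\pi(z)$ and $\ell = c_0+K(2c_2+1)+K$.
\end{proof}

\begin{prop}\label{prop:periodic}
There is an integer $R$, depending only on $K$ and $X$, such that each balanced set $\cP$ of $R$-patterns admits finitely many periodic $K'$-tree cuts $W_1,\dots,W_n$ with the following property. Let $W$ be a $K$-tree cut whose $R$-patterns all lie in $\cP$, and let $Z \subseteq \p X$ be connected. If $W$ separates two points of $Z$, then some translate of some $W_j$ separates two points of $Z$.
\end{prop}

\begin{proof}
Let $\ell$ be given by Lemma~\ref{lem:transverse}, and let $r=K+\rho+\ell+\delta$. Let $c'$ bound the Gromov product of the endpoints of a $K'$-embedded segment, based at any point of that segment. Choose $R$ as in Lemma~\ref{lem:assemble} and so that $R/K'-K'-c' > \ell+\delta$. Let $W_1,\dots,W_n$ be developments of the trees given by Lemma~\ref{lem:closing}.

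Given $W=(\tau,\iota,\omega)$ and $Z$, take $z,z'$ and $v$ as in Lemma~\ref{lem:transverse}, and put $x=\iota(v)$. The $R$-pattern at $v$ lies in $\cP$. So some translate $W'=(\tau',\iota',\omega')$ of some $W_j$ has a vertex $v'$ with this pattern and with $\iota'(v')=x$.

We claim that
\begin{equation}\label{eq:leave}
(z \cdot \iota'(w))_x \leq \ell+\delta \quad \text{for all } w \in \tau'.
\end{equation}
If $d(v',w) \leq R$, then $\iota'(w) \in \iota(\tau)$ and the product is at most $\ell$. Otherwise, let $w_0$ be the vertex of $[v',w]$ at distance $R$ from $v'$. By \eqref{eq:swap}, we have $(\iota'(w) \cdot \iota'(w_0))_x \geq R/K'-K'-c' > \ell+\delta$. Since $(z \cdot \iota'(w_0))_x \leq \ell$, inequality \eqref{eq:hyp} gives \eqref{eq:leave}. The same holds for $z'$. In particular, $z,z' \notin \Lambda W'$.

Consider geodesic rays from $x$ to $z$ and to $z'$. If a vertex $y$ of the first ray is within $K$ of $\iota'(w)$, then $(z \cdot \iota'(w))_x \geq d(x,y)-K$, so $d(x,y) \leq r$. The same argument applies to the second ray, and to $\iota$ in place of $\iota'$. Hence every edge of the two rays that belongs to $\omega$ or $\omega'$ lies in $B(x,r)$, where the two cuts agree by Lemma~\ref{lem:assemble}. The two rays together traverse $\omega$ an odd number of times, so they also traverse $\omega'$ an odd number of times. Thus $W'$ separates $z$ from $z'$.
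\end{proof}

\section{Construction of a cubulation}\label{sec:cubulation}

This section proves the inductive step of the main theorem.

\begin{thm}\label{thm:step}
Let a hyperbolic group $G$ act cocompactly and without inversions on a tree $T$, with quasi-convex virtually free edge stabilizers. Suppose $G' \prec G$. Then $G'$ acts cocompactly on a $\CAT(0)$ cube complex $\cX$ such that the following hold.
\begin{enumerate}
\item Hyperplane stabilizers are quasi-convex and virtually free.
\item If a one-ended quasi-convex subgroup $L \leq G'$ fixes a vertex of $\cX$, then $L \prec G_t$ for the stabilizer $G_t$ of some vertex $t$ of $T$.
\end{enumerate}
\end{thm}

We keep these hypotheses throughout the section. Fix a random embedding $m$, defined on $\cQ_{K_0}(G',G)$, and let $X$ be the Cayley graph of $G'$.

\subsection{Half-spaces of the splitting}

\begin{notation}
Fix a vertex $t_0$ of $T$. An oriented edge $e$ divides $T$ into half-trees $T_e^-$ and $T_e^+$, with $e$ pointing into $T_e^+$. Let $A_e^\pm=\{g \in G \mid gt_0 \in T_e^\pm\}$. These two sets partition $G$ and are invariant under the stabilizer $G_e$. Let $\Lambda_e \subseteq \p G$ be the limit set of $G_e$. It is compact and totally disconnected.
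\end{notation}

\begin{lemma}\label{lem:near}
Let $\sigma$ be a vertex or an edge of $T$, and let $r \geq 0$. There is a constant $D$ such that $g \in N_D(G_\sigma)$ whenever $d(g,g') \leq r$ and the segment $[gt_0,g't_0]$ contains $\sigma$.
\end{lemma}

\begin{proof}
The cell $g^{-1}\sigma$ lies in the finite subtree $\bigcup_{d(1,b) \leq r}[t_0,bt_0]$. Hence $g$ lies in one of finitely many cosets $G_\sigma g_j$. Take $D=\max_j d(1,g_j)$.
\end{proof}

So the cut between $A_e^+$ and $A_e^-$ lies in a bounded neighborhood of $G_e$. As in Definition~\ref{def:cut}, it divides $\p G \setminus \Lambda_e$ into two open sets $O_e^+$ and $O_e^-$.

The sets $A_e^\pm$ are uniformly quasi-convex. Indeed, suppose $A_e^+$ is non-empty. By invariance, it contains $G_e$ in a bounded neighborhood. A geodesic with both ends in $A_e^+$ enters and leaves $A_e^-$ near the quasi-convex subgroup $G_e$, so it stays near $G_e$ in between. The constants are uniform because there are finitely many orbits of oriented edges. Note also that the limit set of a non-empty $A_e^+$ contains $O_e^+ \cup \Lambda_e$.

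\begin{lemma}\label{lem:elliptic}
Let $L$ be a one-ended hyperbolic group and $f: L \to G$ a quasi-isometric embedding. Suppose there is no edge $e$ for which $C=\p f(\p L)$ meets both $O_e^+$ and $O_e^-$. Then $f(L)$ lies in a bounded neighborhood of a vertex stabilizer.
\end{lemma}

\begin{proof}
The set $C$ is connected and has more than one point. A union of two compact totally disconnected metric spaces is totally disconnected, so $C$ is not contained in $\Lambda_e \cup \Lambda_{e'}$ for any edges $e,e'$. In particular, $C$ meets exactly one of $O_e^\pm$. Orient each edge so that $C \subseteq O_e^+ \cup \Lambda_e$. At most one edge points away from any vertex. Indeed, two such edges $e,e'$ would have $A_e^+ \cap A_{e'}^+ = \emptyset$, whereas $C$ contains a point of $O_e^+ \cap O_{e'}^+$.

Every point of $f(L)$ is uniformly close to a geodesic with both endpoints in $C$. For each $e$, these endpoints lie in the limit set of the uniformly quasi-convex set $A_e^+$. So there is a constant $r$ with
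\begin{equation}\label{eq:halfspace}
f(L) \subseteq N_r(A_e^+) \quad \text{for every edge } e.
\end{equation}

Start at $t_0$ and follow outgoing edges $e_1,e_2,\dots$. If this never stopped, the distance from $f(1)t_0$ to $T_{e_n}^+$ would tend to infinity, contradicting \eqref{eq:halfspace}. So we reach a vertex $t$ at which all edges point inward.

Let $y \in f(L)$. If $yt_0 \neq t$, let $e$ be the edge at $t$ in the direction of $yt_0$, and use \eqref{eq:halfspace} to choose $y' \in A_e^+$ within $r$ of $y$. If $yt_0=t$, let $y'=y$. In both cases $[yt_0,y't_0]$ contains $t$. By Lemma~\ref{lem:near}, the set $f(L)$ lies in a bounded neighborhood of $G_t$.
\end{proof}

\subsection{Random tree cuts}

\begin{construction}\label{const:random}
Fix an oriented edge $e$ of $T$ and a finite-index free subgroup $E \leq G_e$. Let $S$ consist of a basis of $E$ and its inverses. We break ties using random labels. Consider pairs $\xi=(f,\lambda)$, where $f \in \cQ_{K_0}(G',G)$ and $\lambda: G' \to [0,1]$ is injective. Let $\tilde m$ be the product of $m$ with the law of independent uniform labels. It is invariant under $G \times G'$, where $G'$ shifts the labels and $G$ fixes them.

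Let $\omega_\xi$ be the cut in $X$ with sides $f^{-1}(A_e^\pm)$. By Lemma~\ref{lem:near} with $r=2K_0$, there is a constant $D$, independent of $\xi$, such that $f$ maps both ends of each edge of $\omega_\xi$ into $N_D(E)$. Let $\tau_\xi$ be the convex hull of $E \cap N_D(f(G'))$ in the Cayley tree of $E$. If $\tau_\xi$ is empty, so is $\omega_\xi$.

Suppose $\tau_\xi$ is non-empty. The set $f(G')$ is uniformly quasi-convex, and geodesics of the Cayley tree of $E$ are uniform quasi-geodesics in $G$. So there is a constant $D'$, independent of $\xi$, with $\tau_\xi \subseteq N_{D'}(f(G'))$. For $a \in \tau_\xi$, let $\iota_\xi(a)$ be the point with least label in the finite non-empty set $f^{-1}(B(a,D'))$.

The map $f \circ \iota_\xi$ is within $D'$ of the inclusion $\tau_\xi \to G$, so $\iota_\xi$ is a quasi-isometric embedding with uniform constants. If $x$ is an endpoint of an edge of $\omega_\xi$, then $f(x)$ is within $D$ of some $a \in \tau_\xi$, and so $x$ is uniformly close to $\iota_\xi(a)$. Thus $W_\xi=(\tau_\xi,\iota_\xi,\omega_\xi)$ is a $K$-tree cut, for a constant $K$ independent of $\xi$. For $(a,h) \in E \times G'$ and $\xi'=(a,h)\xi$, we have
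\begin{equation}\label{eq:equivariant}
\tau_{\xi'}=a\tau_\xi, \qquad \iota_{\xi'}(av)=h\,\iota_\xi(v), \qquad \omega_{\xi'}=h\,\omega_\xi .
\end{equation}
In particular, the decorated tree of $W_{\xi'}$ is the translate by $a$ of that of $W_\xi$.
\end{construction}

\begin{lemma}\label{lem:balanced}
For each $R \geq 1$ there is a balanced set $\cP$ of $R$-patterns such that, for almost every $\xi$ with $\tau_\xi \neq \emptyset$, all $R$-patterns of $W_\xi$ lie in $\cP$.
\end{lemma}

\begin{proof}
Let $\Omega=\{\xi \mid 1 \in \tau_\xi,\ \iota_\xi(1)=1\}$. This Borel set has finite measure, because $f(1) \in B(1,D')$ on it. Let $\mu(P)$ be the measure of the set of $\xi \in \Omega$ whose $R$-pattern at the vertex $1$ is $P$. Let $\cP=\{P \mid \mu(P)>0\}$.

Let $\Phi$ be a face whose marked edge has label $s$ and decoration $c$. The left side of \eqref{eq:gluing} is the measure of the set $\Omega_\Phi$ of those $\xi \in \Omega$ whose pattern at $1$ has face $\Phi$. On this set, $\iota_\xi(s)=c$. By \eqref{eq:equivariant}, the element $(s^{-1},c^{-1}) \in E \times G'$ maps $\Omega_\Phi$ into $\Omega_{\bar\Phi}$, and its inverse maps $\Omega_{\bar\Phi}$ into $\Omega_\Phi$. So the two sets have equal measure, and $\cP$ is balanced.

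Suppose the pattern of $W_\xi$ at a vertex $v$ is not in $\cP$. Then $(v^{-1},\iota_\xi(v)^{-1})\xi$ lies in the null subset of $\Omega$ on which the pattern at $1$ is not in $\cP$. The union of the countably many translates of this subset is null.
\end{proof}

\subsection{The dual cube complex}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Choose one edge $e$ in each $G$-orbit. For each of them, take $K$ from Construction~\ref{const:random}, then $R$ from Proposition~\ref{prop:periodic}, and then $\cP$ from Lemma~\ref{lem:balanced}. Proposition~\ref{prop:periodic} provides finitely many periodic tree cuts for each chosen edge. Call these tree cuts and all their translates \emph{selected}. Let $\cW$ be the set of non-empty cuts that belong to selected tree cuts.

Each $\omega \in \cW$ is preserved by a quasi-convex free subgroup that acts on it with finitely many orbits. Edges of $X$ have finite stabilizers, so this subgroup has finite index in the stabilizer of $\omega$. Theorem~\ref{thm:sageev} now gives a cocompact action of $G'$ on a $\CAT(0)$ cube complex $\cX$ satisfying~(1). If $\cW$ is empty, then $\cX$ is a point.

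Let $L \leq G'$ be one-ended and quasi-convex, and suppose it fixes a vertex of $\cX$. We first show that no selected tree cut $W'=(\tau',\iota',\omega')$ separates two points of $\p L$. Suppose one does. Separation is an open condition, and the fixed point pairs of infinite-order elements are dense in $\p L \times \p L$. So $W'$ separates the fixed points $g^\pm$ of some $g \in L$. There is then $N$ such that the elements $g^k$ with $k \geq N$ lie on one side of $\omega'$ and those with $k \leq -N$ lie on the other. The cuts $g^j\omega'$ are distinct, since otherwise $g^+ \in \Lambda W'$. For $|j| \leq n-N$, they separate $g^{-n}$ from $g^n$. Hence $g$ has an unbounded orbit in $\cX$, which is a contradiction.

The set $\p L$ is connected. So by Proposition~\ref{prop:periodic} and Lemma~\ref{lem:balanced}, for each chosen edge $e$ and almost every $\xi=(f,\lambda)$, either $\tau_\xi$ is empty or $W_\xi$ separates no two points of $\p L$. In either case $\p f(\p L)$ does not meet both $O_e^+$ and $O_e^-$. Indeed, suppose $\p f(z_\pm) \in O_e^\pm$ with $z_\pm \in \p L$. Vertices close to $z_\pm$ lie in $f^{-1}(A_e^\pm)$, so $\omega_\xi$ and $\tau_\xi$ are non-empty. Moreover $z_\pm \notin \Lambda W_\xi$, because $\p f(\Lambda W_\xi) \subseteq \Lambda_e$. Thus $W_\xi$ would separate $z_-$ from $z_+$.

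By the $G$-invariance of $m$, for almost every $f$ the same conclusion holds for all edges of $T$ at once. By Lemma~\ref{lem:elliptic}, almost every $f$ satisfies $f(L) \subseteq N_D(G_t)$ for some vertex $t$ and some integer $D$. There are countably many pairs $(t,D)$, so one of them occurs with positive measure. The subgroup $G_t$ is quasi-convex, and Lemma~\ref{lem:localize} gives $L \prec G_t$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition~(3) implies Condition~(1), since a Cayley graph is a model geometry. Condition~(1) implies Condition~(2) by Lemma~\ref{lem:haar}.

To prove that (2) implies (3), let $\cS$ be the class of hyperbolic groups $G$ such that every finitely generated $G' \prec G$ belongs to $\cF$. It suffices to show that $\cS$ satisfies (F1)--(F3), for then $\cF \subseteq \cS$.

A group that quasi-isometrically embeds in the trivial group is finite, so $\cS$ satisfies (F1). If $G_0 \leq G$ has finite index and $G' \prec G$, then $G' \prec G_0$ by Lemma~\ref{lem:localize}. So $\cS$ satisfies (F2).

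For (F3), let a hyperbolic group $G$ split as a finite graph of groups with vertex groups in $\cS$ and quasi-convex virtually free edge groups, and let $G' \prec G$. Apply Theorem~\ref{thm:step} to the Bass--Serre tree to obtain a cube complex $\cX$. Let $Q \leq G'$ be a quasi-convex subgroup fixing a vertex of $\cX$. By Dunwoody accessibility \cite{Dun85}, the group $Q$ splits as a finite graph of groups with finite edge groups and with vertex groups that are finite or one-ended. Each one-ended vertex group $L$ is quasi-convex in $G'$ and fixes a vertex of $\cX$. So $L \prec G_t$ for some $G_t \in \cS$, and $L \in \cF$. Hence $Q \in \cF$. By Proposition~\ref{prop:criterion}, we conclude $G' \in \cF$.
\end{proof}

Applying Lemma~\ref{lem:haar} to a Cayley graph, we see in particular that $\cF$ is closed under passing to quasi-convex subgroups.

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
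By Theorems~\ref{thm:main} and~\ref{thm:wise}, it suffices to show $G \in \cF$. By Proposition~\ref{prop:criterion}, this holds whenever $G$ acts properly and cocompactly on a $\CAT(0)$ cube complex with virtually free hyperplane stabilizers, since these stabilizers are automatically quasi-convex.

In Case~(1) the hyperplanes are trees. In Case~(2), Wise \cite{Wis04} constructs a proper cocompact action whose hyperplane stabilizers are the stabilizers of hypergraphs in the Cayley complex, and these hypergraphs are trees. For a hyperbolic group $F_n \rtimes \Z$, Hagen--Wise construct a proper cocompact action from walls with quasi-convex free stabilizers; see \cite[Corollary~4.7]{HW16} for irreducible monodromy and \cite[Section~3]{HW15} in general. Finally, every hyperbolic free-by-cyclic group is a quasi-convex subgroup of such a group by Linton \cite{Lin25}. Together with (F2), this settles Case~(3).
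\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fbc}]
Kielak--Linton \cite{KL24} prove that an infinite virtually special hyperbolic group $H$ is virtually free-by-cyclic if and only if $\cd_\Q(H) \leq 2$ and $b_2^{(2)}(H)=0$. We have shown that $G=F \rtimes \Z$ and $G'$ belong to $\cF$, so both are virtually special. Groups in $\cF$ satisfy $\cd_\Q \leq 2$, by induction and the Mayer--Vietoris sequence. For hyperbolic groups, the vanishing of each $\ell^2$-Betti number is a quasi-isometry invariant \cite{Pan95}. Hence $b_2^{(2)}(G')=0$, and $G'$ has a finite-index free-by-cyclic subgroup $H$.

If $F$ is finitely generated, then $b_1^{(2)}(G)=0$, so $b_1^{(2)}(H)=0$. Kielak \cite{Kie20} proves that an infinite finitely generated virtually RFRS group with vanishing first $\ell^2$-Betti number virtually maps onto $\Z$ with finitely generated kernel. This applies to the virtually special group $H$; call the kernel $F'$. Free-by-cyclic groups are coherent \cite{FH99}, so $F'$ is finitely presented. A finitely presented normal subgroup of infinite index in a finitely generated group of cohomological dimension at most two is free \cite{Bie76}. So $F'$ is free.
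\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qi}]
Let $G'$ be quasi-isometric to $G \in \cF$. Passing to a finite-index subgroup, we may assume $G$ is torsion-free. Starting from $G$, pass alternately to the one-ended Grushko factors and to those vertex groups of the JSJ decomposition that are neither two-ended nor hanging Fuchsian. Stop at free groups, closed surface groups and groups with trivial JSJ decomposition. This process terminates by Louder--Touikan \cite{LT17}. All the groups that occur are quasi-convex in $G$, and hence lie in $\cF$. We induct on the length of the process.

If $G$ is free, then $G'$ is virtually free. If $G$ is a closed surface group, then $G'$ is virtually one \cite{Tuk88,Gab92,CJ94}. In both cases $G' \in \cF$. If $G$ is one-ended, is not a surface group and has trivial JSJ decomposition, then $G$ is rigid \cite{Bow98}. Then $G' \in \cF$ by the hypothesis and Theorem~\ref{thm:main}.

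If $G$ has infinitely many ends, then each one-ended vertex group in a Dunwoody decomposition of $G'$ is quasi-isometric to a one-ended factor of $G$ \cite{PW02}. It lies in $\cF$ by induction, so $G' \in \cF$. In the remaining case, $G$ is one-ended with non-trivial JSJ decomposition. Bowditch's JSJ tree, the types of its vertices, and the limit sets of the vertex groups are determined by the topology of the boundary \cite{Bow98}. So each vertex group in the JSJ decomposition of $G'$ is quasi-isometric to a vertex group of $G$ of the same type. It is either virtually free or in $\cF$ by induction. The edge groups are two-ended, so $G' \in \cF$.

The proofs of the two corollaries used only that $G' \in \cF$ and that $G'$ is quasi-isometric to $G$.
\end{proof}

\begin{remark}
The assumption that the edge groups are virtually free was used in three places. In Lemma~\ref{lem:closing}, local patterns on a tree can be glued without checking any relations. In Lemma~\ref{lem:transverse}, single vertices separate the tree. In Lemma~\ref{lem:elliptic}, the limit sets of edge groups are totally disconnected. Allowing closed surface groups as edge groups would already recover the cubulation of all closed hyperbolic $3$-manifolds, so such an extension would have to contain a substitute for \cite{KM12}.
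\end{remark}

\begin{thebibliography}{GMRS98}

\bibitem[Ago13]{Ago13} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by Agol, D.~Groves and J.~Manning, Doc. Math. 18 (2013).

\bibitem[BHW11]{BHW11} N.~Bergeron, F.~Haglund and D.~T.~Wise, \emph{Hyperplane sections in arithmetic hyperbolic manifolds}, J. Lond. Math. Soc. 83 (2011).

\bibitem[BW12]{BW12} N.~Bergeron and D.~T.~Wise, \emph{A boundary criterion for cubulation}, Amer. J. Math. 134 (2012).

\bibitem[Bie76]{Bie76} R.~Bieri, \emph{Normal subgroups in duality groups and in groups of cohomological dimension 2}, J. Pure Appl. Algebra 7 (1976).

\bibitem[Bow98]{Bow98} B.~H.~Bowditch, \emph{Cut points and canonical splittings of hyperbolic groups}, Acta Math. 180 (1998).

\bibitem[Bow09]{Bow09} L.~Bowen, \emph{Free groups in lattices}, Geom. Topol. 13 (2009).

\bibitem[BH99]{BH99} M.~R.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

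\bibitem[BM00]{BM00} M.~Burger and S.~Mozes, \emph{Lattices in product of trees}, Publ. Math. IH\'ES 92 (2000).

\bibitem[CJ94]{CJ94} A.~Casson and D.~Jungreis, \emph{Convergence groups and Seifert fibered 3-manifolds}, Invent. Math. 118 (1994).

\bibitem[CDP90]{CDP90} M.~Coornaert, T.~Delzant and A.~Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

\bibitem[Dun85]{Dun85} M.~J.~Dunwoody, \emph{The accessibility of finitely presented groups}, Invent. Math. 81 (1985).

\bibitem[FbC26]{FbC26} \emph{Free-by-cyclic groups are not quasi-isometrically rigid}, preprint, arXiv:2612.10791.

\bibitem[FH99]{FH99} M.~Feighn and M.~Handel, \emph{Mapping tori of free group automorphisms are coherent}, Ann. of Math. 149 (1999).

\bibitem[Gab92]{Gab92} D.~Gabai, \emph{Convergence groups are Fuchsian groups}, Ann. of Math. 136 (1992).

\bibitem[GMRS98]{GMRS98} R.~Gitik, M.~Mitra, E.~Rips and M.~Sageev, \emph{Widths of subgroups}, Trans. Amer. Math. Soc. 350 (1998).

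\bibitem[Gro87]{Gro87} M.~Gromov, \emph{Hyperbolic groups}, in Essays in group theory, Springer, 1987.

\bibitem[GM23]{GM23} D.~Groves and J.~F.~Manning, \emph{Hyperbolic groups acting improperly}, Geom. Topol. 27 (2023).

\bibitem[HW15]{HW15} M.~F.~Hagen and D.~T.~Wise, \emph{Cubulating hyperbolic free-by-cyclic groups: the general case}, Geom. Funct. Anal. 25 (2015); arXiv:1406.3292.

\bibitem[HW16]{HW16} M.~F.~Hagen and D.~T.~Wise, \emph{Cubulating hyperbolic free-by-cyclic groups: the irreducible case}, Duke Math. J. 165 (2016); arXiv:1311.2084.

\bibitem[Hag06]{Hag06} F.~Haglund, \emph{Commensurability and separability of quasiconvex subgroups}, Algebr. Geom. Topol. 6 (2006).

\bibitem[HW08]{HW08} F.~Haglund and D.~T.~Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008).

\bibitem[HrW14]{HrW14} G.~C.~Hruska and D.~T.~Wise, \emph{Finiteness properties of cubulated groups}, Compos. Math. 150 (2014).

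\bibitem[KM12]{KM12} J.~Kahn and V.~Markovi\'c, \emph{Immersing almost geodesic surfaces in a closed hyperbolic three manifold}, Ann. of Math. 175 (2012).

\bibitem[Kie20]{Kie20} D.~Kielak, \emph{Residually finite rationally solvable groups and virtual fibring}, J. Amer. Math. Soc. 33 (2020).

\bibitem[KL24]{KL24} D.~Kielak and M.~Linton, \emph{Virtually free-by-cyclic groups}, Geom. Funct. Anal. 34 (2024).

\bibitem[Lin25]{Lin25} M.~Linton, \emph{Embedding finitely generated free-by-cyclic groups in \{finitely generated free\}-by-cyclic groups}, arXiv:2510.10178.

\bibitem[LT17]{LT17} L.~Louder and N.~Touikan, \emph{Strong accessibility for finitely presented groups}, Geom. Topol. 21 (2017).

\bibitem[MSSW]{MSSW} A.~Margolis, S.~Shepherd, E.~Stark and D.~Woodhouse, \emph{Graphically discrete groups and rigidity}, arXiv:2303.04843.

\bibitem[Mon06]{Mon06} N.~Monod, \emph{An invitation to bounded cohomology}, Proceedings of the ICM, Madrid, 2006.

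\bibitem[OAIa]{OAIa} OpenAI, \emph{Virtual compact specialness of hyperbolic one-relator groups}, preprint, github.com/openai/math, 2026.

\bibitem[OAIb]{OAIb} OpenAI, \emph{A torsion-free hyperbolic group that is not residually finite}, preprint, github.com/openai/math, 2026.

\bibitem[Pan95]{Pan95} P.~Pansu, \emph{Cohomologie $L^p$: invariance sous quasiisom\'etries}, preprint, 1995.

\bibitem[PW02]{PW02} P.~Papasoglu and K.~Whyte, \emph{Quasi-isometries between groups with infinitely many ends}, Comment. Math. Helv. 77 (2002).

\bibitem[Sag95]{Sag95} M.~Sageev, \emph{Ends of group pairs and non-positively curved cube complexes}, Proc. London Math. Soc. 71 (1995).

\bibitem[Sag97]{Sag97} M.~Sageev, \emph{Codimension-1 subgroups and splittings of groups}, J. Algebra 189 (1997).

\bibitem[Sha04]{Sha04} Y.~Shalom, \emph{Harmonic analysis, cohomology, and the large-scale geometry of amenable groups}, Acta Math. 192 (2004).

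\bibitem[ShW22]{ShW22} S.~Shepherd and D.~Woodhouse, \emph{Quasi-isometric rigidity for graphs of virtually free groups with two-ended edge groups}, J. Reine Angew. Math. 782 (2022).

\bibitem[SW19]{SW19} E.~Stark and D.~Woodhouse, \emph{Quasi-isometric groups with no common model geometry}, J. Lond. Math. Soc. 99 (2019); arXiv:1711.05026.

\bibitem[Tuk88]{Tuk88} P.~Tukia, \emph{Homeomorphic conjugates of Fuchsian groups}, J. Reine Angew. Math. 391 (1988).

\bibitem[Wis04]{Wis04} D.~T.~Wise, \emph{Cubulating small cancellation groups}, Geom. Funct. Anal. 14 (2004).

\bibitem[Wis21]{Wis21} D.~T.~Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud. 209, Princeton University Press, 2021.

\bibitem[Woo21]{Woo21} D.~Woodhouse, \emph{Revisiting Leighton's theorem with the Haar measure}, Math. Proc. Cambridge Philos. Soc. 170 (2021).

\end{thebibliography}

\end{document}
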